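# Commuting difference operators on curves: complex step, Bethe ansatz and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Felder attached to a complex curve a commuting family of difference-evaluation operators, given by formal series in a step $\hbar$. We construct an analytic commuting family from an arbitrary linear differential-difference operator $L$ on an open part of the curve. Their family is a two-term case. We give explicit Bethe eigenfunctions. For genus $g\ge2$ and a non-resonant difference operator $L$, we determine all quasi-periodic joint eigenfunctions: the eigenspace with eigenvalue $t$ is the $(g-1)$-st symmetric power of the space of global solutions of $LQ=tQ$.

## 1. Previous work and what is new

Let $X$ be a compact Riemann surface with a holomorphic differential $df$. Enriquez and Felder [EF2, Theorem 10.1] constructed commuting operators $T_z^{(\Pi)}$ from the centre of a quantum current algebra, and showed that they normalize certain first-order operators $\hat f[\rho]$. The $T_z^{(\Pi)}$ deform the differential operators of [EF1]. They are built from the two shifts $f\mapsto f\pm\hbar$, with $\hbar$ formal. The authors ask for a version with complex $\hbar$ and for a Bethe ansatz (problems 2 and 3 of their introduction). To my knowledge their theorem is still the best result on such operators for $g\ge2$. The later paper [EPR] treats level one representations of the algebra.

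More is known in low genus. In genus 0 the operators describe the algebraic Bethe ansatz. Belliard and Slavnov [BS] solved the eigenvalue equations there by determinants, allowing the numerator of the eigenvalue to be any linear function of the Baxter polynomial. For genus 1 see [FV]. For completeness in the rational spin chain see [MTV], and for $q$-opers on the projective line see [FKSZ].

This paper proves three results.

1. Commutativity holds for every complex step. More generally, it holds for any number of unrelated local holomorphic maps in place of the two shifts, with arbitrary coefficients (Theorem 1).
2. The operators have explicit Bethe eigenfunctions in every genus (Theorem 2).
3. For $g\ge2$, under a non-resonance condition, these eigenfunctions are nonzero and complete among quasi-periodic functions, and all multiplicities are determined (Theorem 3). For the Enriquez–Felder operators this covers every $(X,df)$ and all but countably many $\hbar$.

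This answers both questions at the level of the operators. We do not construct the quantum algebra itself for complex $\hbar$.

The use of an arbitrary $L$, and the interpolation that gives (9) below, have genus 0 precedents in [BS]. For other uses of Fay's identity in proving commutativity, see [GR].

## 2. Statements

### Notation

We use standard facts on theta functions [F, ACGH]. Let $g\ge1$, and identify the universal cover $\tilde X$ with a disc or with $\mathbb C$. Let $\omega_a(x)\,dx$ be the normalized holomorphic differentials. Put $\Lambda=\mathbb Z^g+\tau\mathbb Z^g$ and $J=\mathbb C^g/\Lambda$. A point of $\tilde X$ used as a vector stands for its Abel image, with base point $x_0$.

Let $\theta$ be Riemann's theta function and $\Theta\subset J$ its divisor. For $\ell\in\mathbb Z^g+\tau m$, $m\in\mathbb Z^g$,
$$\theta(\mu+\ell)=j_\ell(\mu)\theta(\mu),\qquad j_\ell(\mu)=\exp(-\pi i\,m\cdot\tau m-2\pi i\,m\cdot\mu).$$
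The prime form $E(x,y)$ is holomorphic and antisymmetric on $\tilde X^2$, and $E(x,y)\sim x-y$ near the diagonal. It vanishes only when $x,y$ have the same image in $X$. For a deck transformation $\gamma$ with period $\ell$,
$$E(\gamma x,y)=\epsilon_\gamma(x)\,j_\ell(x-y)\,E(x,y),\qquad \epsilon_\gamma^2=\gamma'.$$
Put
$$\Delta(u)=\prod_{i<j}E(u_i,u_j),\qquad S_\mu(y,x)=\frac{\theta(\mu+y-x)}{\theta(\mu)E(y,x)}.$$

### The operators

Let $U\subset\tilde X$ be a connected open set that maps injectively to $X$. Let
$$(L\phi)(x)=\sum_r a_r(x)\,\phi^{(m_r)}(\sigma_rx)\tag{1}$$
be a finite sum. Here the $a_r$ are meromorphic on $U$, and the $\sigma_r:U\to\tilde X$ are arbitrary nonconstant holomorphic maps. The symbol $L_{y\to x}[\,\cdot\,]$ means that $L$ is applied in the variable $y$ alone and the result is evaluated at $x$. Put
$$L_w=E(\cdot,w)\circ L\circ E(\cdot,w)^{-1}.$$
This is again of the form (1).

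Let $\mathcal F_n$ be the space of meromorphic functions $F(\mu|u_1,\dots,u_n)$ on $\mathbb C^g\times U^n$ that are symmetric in the $u_j$. Call $F$ *regular* if its polar set contains no fibre $\mathbb C^g\times\{u\}$. Write $\hat u_i$ for $(u_0,\dots,u_n)$ with $u_i$ omitted. With $u_0=z$, define
$$(T^L_zF)(\mu|u_1,\dots,u_n)=\sum_{i=0}^nL_{y\to u_i}\left[\frac{\theta(\mu+y-z)}{\theta(\mu)}\,\frac{\prod_{j=1}^nE(y,u_j)}{\prod_{0\le j\le n,\,j\ne i}E(u_i,u_j)}\,F(\mu+y-u_i|\hat u_i)\right].\tag{2}$$
This is a meromorphic function of $(\mu,z,u_1,\dots,u_n)$. For $w\in\tilde X$ define $C_w^L:\mathcal F_n\to\mathcal F_{n+1}$ by
$$(C^L_wF)(\mu|u_0,\dots,u_n)=\sum_{i=0}^nL_{y\to u_i}\left[S_\mu(y,w)\,\frac{\prod_{j=0}^nE(y,u_j)}{\prod_{j\ne i}E(u_i,u_j)}\,F(\mu+y-u_i|\hat u_i)\right].\tag{3}$$
The bracket in (2) is the bracket in (3) at $w=u_0=z$.

**Theorem 1 (commutativity).** Let $L$ be any operator (1).

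(a) One has
$$T^L_zT^L_w=T^L_wT^L_z,\qquad T_z^{L_w}C_w^L=C_w^LT_z^L,\qquad C_z^{L_w}C_w^L=C_w^{L_z}C_z^L.$$

(b) If $C^L_wF$ vanishes to order at least $N$ at $w=w_0$, so does $C^L_wT^L_zF$.

(c) If the $a_r$ are holomorphic, the $T^L_z$, $z\in U$, are commuting endomorphisms of the space of regular functions.

For $\xi\in\mathbb C^g$ and $w_1,\dots,w_n\in\tilde X$ put
$$q_k(x)=\prod_{l\le k}E(x,w_l),\qquad L^{(k)}=q_k^{-1}\circ L\circ q_k,\qquad Q(x)=\exp(\xi\cdot x)\,q_n(x).$$
The *Bethe vector* attached to these data is
$$\Psi_Q=C_{w_1}^{L^{(1)}}\cdots C_{w_n}^{L^{(n)}}\left(\frac{\exp(\xi\cdot\mu)}{\theta(\mu)}\right)\in\mathcal F_n.$$

**Theorem 2 (Bethe ansatz).**

(a) $\Psi_Q$ is symmetric in the $w_k$, and
$$T^L_z\Psi_Q=\frac{(LQ)(z)}{Q(z)}\,\Psi_Q.$$

(b) Suppose that the $a_r$ are holomorphic, and that each zero of $Q$ in $U$ is simple and is one of the $w_k$. If the Bethe equations
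$$(LQ)(w_k)=0\qquad(w_k\in U)$$
hold, then $\Psi_Q$ is regular. The converse holds when $\Psi_Q\ne0$.

Fix a character $\chi:\Lambda\to\mathbb C^*$. Let $\mathcal F_n^\chi$ consist of those $F\in\mathcal F_n$ for which $\theta(\mu-\sum u_j)F$ is multiplied by $\chi(\ell)$ under $\mu\mapsto\mu+\ell$. Formula (2) preserves this condition.

Let $H_\chi$ be the space of holomorphic functions $Q$ on $\tilde X$ such that $Q(x)/E(x,x_0)^n$ is multiplied by $\chi(\ell)$ under each deck transformation of period $\ell$. Then $H_\chi=H^0(X,\mathcal A_\chi)$ for a line bundle $\mathcal A_\chi$ of degree $n$. Every line bundle of degree $n$ arises in this way.

**Theorem 3 (completeness).** Let $g\ge2$ and $n,d\ge1$. Let $L\phi=\sum_{r=1}^da_r\cdot(\phi\circ\sigma_r)$ with all $a_r\ne0$, and put $\sigma_0=\mathrm{id}$. Assume:

**(N)** For $0\le r<r'\le d$, the image of $\delta_{rr'}:U\to J$, $x\mapsto\sigma_rx-\sigma_{r'}x$, lies in no proper algebraic subgroup of $J$.

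Then for every $\chi$ and every meromorphic function $t$ on $U$ there is a linear isomorphism
$$\{F\in\mathcal F_n^\chi:\ T^L_zF=t(z)F\}\ \xrightarrow{\ \sim\ }\ \operatorname{Sym}^{g-1}\{Q\in H_\chi:\ LQ=tQ\}.$$
It sends $\Psi_Q$ to a nonzero multiple of $Q^{\otimes(g-1)}$.

Thus $t$ is a joint eigenvalue exactly when Baxter's equation $LQ=tQ$ has a nonzero solution in $H_\chi$. If these solutions form a space of dimension $b$, the eigenspace has dimension $\binom{b+g-2}{g-1}$ and is spanned by Bethe vectors.

Some condition like (N) is necessary. If all $\sigma_rx-x$ lie in a proper algebraic subgroup $B$, then $T^L_z$ commutes with multiplication by rational functions on $J/B$. Every nonzero eigenspace is then infinite-dimensional.

## 3. Proof of Theorem 1

Say that a meromorphic function $\phi$ on $\tilde X$ has *type* $\mu$ if
$$\phi(\gamma x)=\epsilon_\gamma(x)^{-1}\exp(-2\pi i\,m\cdot\mu)\,\phi(x).$$
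The kernel $S_\mu(y,x)$ has type $\mu$ in $y$ and type $-\mu$ in $x$. Multiplication by $E(\cdot,a)/E(\cdot,b)$ adds $b-a$ to the type. The product of two functions of opposite types, times $dx$, is a differential on $X$.

So if $\theta(\mu)\neq0$, and $\phi$ has type $\mu$ and simple poles, the residue theorem gives
$$\phi(y)=\sum_xS_\mu(y,x)\operatorname{Res}_x\phi.\tag{4}$$
The sum runs over one lift of each pole in $X$. Apply (4) to $y'\mapsto S_{\mu+y-x}(y',w)E(y',y)/E(y',x)$, whose poles are $w$ and $x$. The result is Fay's identity [F], in which $S=S_\mu$:
$$S_{\mu+y-x}(y',w)\,\frac{E(y',y)E(x,w)}{E(y',x)E(y,w)}=S(y',w)-\frac{S(y,w)S(y',x)}{S(y,x)}.\tag{5}$$

**(a)** Take $n+2$ variables $(u_i)_{i\in I}$. Put $P(y)=\prod_{i\in I}E(y,u_i)$ and $P_i=\prod_{j\ne i}E(u_i,u_j)$. Define
$$k_{z,w}(x,y;x',y')=S_\mu(y,z)\,\frac{E(x,w)}{E(y,w)}\,S_{\mu+y-x}(y',w)\,\frac{E(x',x)}{E(y',x)},$$
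$$M_{z,w}=\sum_{i\ne j}L_{y\to u_i}L_{y'\to u_j}\left[\frac{P(y)P(y')}{P_iP_j}\,k_{z,w}(u_i,y;u_j,y')\,F\big(\mu+y+y'-u_i-u_j\,\big|\,(u_l)_{l\ne i,j}\big)\right].$$
Substituting (2) and (3) into each other gives the following table. Specializations are made inside the brackets, before $L$ is applied.

| The variables $u_i$ | $M_{z,w}$ | $M_{w,z}$ |
|---|---|---|
| all are independent of $z,w$ | $C_z^{L_w}C_w^LF$ | $C_w^{L_z}C_z^LF$ |
| one equals $z$ | $T_z^{L_w}C_w^LF$ | $C_w^LT_z^LF$ |
| two equal $z$ and $w$ | $T_z^LT_w^LF$ | $T_w^LT_z^LF$ |

To check the table, note that the factor $E(u_j,u_i)/E(y',u_i)$ removes $u_i$ from $P(y')/P_j$. This produces the inner operator. The factor $E(u_i,w)/E(y,w)$ plays one of two roles. If $w$ is not among the variables, it turns the outer $L$ into $L_w$. If $w$ is among them, it kills the term with $u_i=w$ and removes $w$ from $P(y)/P_i$ in the other terms.

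By (5),
$$k_{z,w}=\frac{E(x',x)}{E(y',y)}\left(S(y,z)S(y',w)-S(y,z)S(y,w)\frac{S(y',x)}{S(y,x)}\right).$$
Hence
$$k_{z,w}-k_{w,z}=\frac{E(x',x)}{E(y',y)}\big(S(y,z)S(y',w)-S(y,w)S(y',z)\big).$$
This changes sign under $(x,y)\leftrightarrow(x',y')$. The terms $(i,j)$ and $(j,i)$ of $M_{z,w}-M_{w,z}$ therefore cancel, which proves all three identities.

**(b)** This follows from the second identity. For general values of the other variables, the coefficients of $T_z^{L_w}$ are holomorphic at $w=w_0$.

**(c)** Write
$$F(\mu|u)=\psi\big(\mu-\textstyle\sum_ju_j\,\big|\,u\big)/\Delta(u),\tag{6}$$
so that $\psi(\nu|u)$ is antisymmetric in $u$. Put $\eta=\mu-\sum_{i=0}^nu_i$. For $v\in\tilde X^n$ define
$$s_v(y)=\theta\big(\eta+y+\textstyle\sum_jv_j\big)\prod_{j=1}^nE(y,v_j),\qquad \mathcal E_L(s)=\sum_{i=0}^n(-1)^iL_{y\to u_i}\big[s(y)\,\psi(\eta+y|\hat u_i)\big].$$
Since $\Delta(u_0,\dots,u_n)=(-1)^i\Delta(\hat u_i)\prod_{j\ne i}E(u_i,u_j)$, formula (2) reads
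$$\theta(\mu)\,\Delta(u_0,\dots,u_n)\,T^L_zF=\mathcal E_L(s_{\hat u_0}).\tag{7}$$
For fixed $\eta$ and $s$, the expression $\mathcal E_L(s)$ is antisymmetric in $u_0,\dots,u_n$.

Now let $F$ be regular and the $a_r$ holomorphic. At any $(u_0,\dots,u_n)$ and general $\mu$, the right side of (7) is holomorphic. It vanishes on each diagonal $u_i=u_j$, so it is divisible by $\Delta(u_0,\dots,u_n)$. Thus $T_z^LF$ is regular on $\mathbb C^g\times U^{n+1}$. ∎

## 4. Proof of Theorem 2

**(a)** We have $(L^{(k)})_{w_k}=L^{(k-1)}$ and $L^{(0)}=L$. The third identity of Theorem 1(a) gives the symmetry. The second moves $T_z^L$ through all the operators $C$, turning it into $T_z^{L^{(n)}}$ acting on $\mathcal F_0$. By (2), that operator multiplies $\exp(\xi\cdot\mu)/\theta(\mu)$ by
$$L^{(n)}_{y\to z}[\exp(\xi\cdot(y-z))]=(LQ)(z)/Q(z).$$

**(b)** Put $\mu_k=\mu+\sum_{l\le k}(y_l-u_l)$. Iterating (3) shows that $\Psi_Q$ is the sum, over all permutations of the $u_j$, of
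$$L_{y_1\to u_1}\cdots L_{y_n\to u_n}\left[\frac{\exp(\xi\cdot\mu_n)}{\theta(\mu_n)}\prod_{k=1}^n\frac{\theta(\mu_{k-1}+y_k-w_k)}{\theta(\mu_{k-1})}\,\frac{q_{k-1}(y_k)}{q_k(u_k)}\,\frac{\prod_{l\ge k}E(y_k,u_l)}{\prod_{l>k}E(u_k,u_l)}\right].\tag{8}$$
The theta denominators vanish identically on no fibre. The simple poles on the diagonals cancel by symmetry. It remains to examine the simple poles at $u_j=w_k\in U$, and by symmetry we may take $j=k=n$.

Among the $q_k$, only $q_n$ vanishes at $w_n$. So only permutations that keep $u_n$ in the last place contribute. At $u_n=w_n$ the factors of (8) that depend on $y_n$ multiply to $Q(y_n)$. The residue therefore has the factor $(LQ)(w_n)$, and the Bethe equations imply regularity.

Conversely, let $\Psi_Q\ne0$ be regular. Then $(LQ/Q)(z)\Psi_Q=T_z^L\Psi_Q$ is regular on $\mathbb C^g\times U^{n+1}$. Hence $LQ/Q$ has no pole in $U$. ∎

## 5. Proof of Theorem 3

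We show that an eigenfunction has only simple poles, along explicit translates of $\Theta$. Its residue there gives the required element of the symmetric power. "Very general" means outside a countable union of proper analytic subsets.

### 5.1. The theta divisor

We use these classical facts [ACGH].

- $\Theta$ is irreducible, no nonzero translation preserves it, and $\dim\operatorname{Sing}\Theta\le g-3$.
- There is $\kappa\in\mathbb C^g$ such that $p=(p_1,\dots,p_{g-1})\mapsto e(p)=\kappa+\sum p_k$ maps the symmetric power $X^{(g-1)}$ onto $\Theta$, isomorphically over the smooth locus. For general $p_1,\dots,p_g$, the zeros of $x\mapsto\theta(\kappa+\sum_1^gp_k-x)$ on $X$ are the $p_k$, and they are simple (Riemann).
- The preimage of $\operatorname{Sing}\Theta$ in $X^{(g-1)}$ has codimension at least 2, unless $X$ is hyperelliptic with $g\ge3$ (Martens). In that case it is the divisor where $p_k=\iota p_l$ for some $k\ne l$, with $\iota$ the hyperelliptic involution.

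**Lemma.** There is a nowhere vanishing holomorphic function $\beta$ on $\tilde X$ such that:

(i) $b_p(x)=\beta(x)\prod_{k=1}^{g-1}E(x,p_k)$ has type $-e(p)$;

(ii) the Poincaré residue of $de_1\wedge\dots\wedge de_g/\theta(e)$ pulls back to a nonzero constant multiple of $\Delta(p)\prod_k\beta(p_k)\,dp_1\wedge\dots\wedge dp_{g-1}$.

*Proof.* This is a form of a classical factorization formula (cf. [F]). The quotient $\theta(\kappa+\sum_1^gp_k-x)/\prod_1^gE(x,p_k)$ is holomorphic. Its multipliers in $x$ do not depend on the $p_k$, and for general $p_k$ it has no zeros. It therefore equals $\beta(x)h(p_1,\dots,p_g)$, with $\beta$ nowhere zero and $h$ symmetric. Thus
$$\theta(e(p)+p_g-x)/E(x,p_g)=h(p,p_g)\,b_p(x).$$
This gives (i), and shows that $h(p,\cdot)$ has type $e(p)$.

It follows that $h(p_1,\dots,p_g)\Delta(p_1,\dots,p_g)\prod_1^g\beta(p_k)$ is antisymmetric and is a holomorphic differential in each variable. So it equals $c\det(\omega_a(p_k))$ with $c\ne0$. Let $p_g\to x$ and write $\omega=(\omega_a)$. We get
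$$d\theta_{e(p)}(\omega(x))\cdot\Delta(p)\prod_{k<g}\beta(p_k)=\pm c\det\big(\omega(p_1),\dots,\omega(p_{g-1}),\omega(x)\big).$$
The coefficient of the Poincaré residue is, up to sign, this determinant divided by $d\theta_{e(p)}(\omega(x))$. This gives (ii). ∎

### 5.2. Two consequences of (N)

First, *each $\delta_{rr'}$ is nonconstant*. Translation by a constant value would preserve the Abel image of $X$, and hence $\Theta$. The value would then be $0$, contrary to (N).

Second, $J$ has only countably many algebraic subgroups. So for very general $u_i$, no $\delta_{rr'}(u_i)$ lies in a proper one. Let $Z\subsetneq J$ be any irreducible subvariety, with stabilizer $B$. The finitely many elements $\delta_{rr'}(u_i)$ then have infinite order in $J/B$. Hence there is an additive map $\lambda:J\to\mathbb Q$, zero on $B$, such that for each $i$ the numbers $\lambda(\sigma_ru_i)$ are distinct. We call $\lambda(c)$ the *height* of the translate $Z+c$.

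### 5.3. The eigenvalue equation

Let $F\in\mathcal F_n^\chi$ satisfy $T_z^LF=t(z)F$, and define $\psi$ by (6). By (2), $T_z^{L-t}=T_z^L-t(z)$. So (7) gives $\mathcal E_{L-t}(s_{\hat u_0})=0$. Permuting the variables gives $\mathcal E_{L-t}(s_{\hat u_k})=0$ for every $k$.

The function $s_v/\prod_{i=0}^nE(\cdot,u_i)$ has type $\mu$. By (4), $s_v$ is a linear combination of the $s_{\hat u_k}$. Put $a_0=-t$ and $R=\{r:a_r\ne0\}$. Then for all $v\in\tilde X^n$,
$$\sum_{i=0}^n\sum_{r\in R}(-1)^ia_r(u_i)\,s_v(\sigma_ru_i)\,\psi_{ir}(\eta)=0,\qquad\psi_{ir}(\eta):=\psi(\eta+\sigma_ru_i|\hat u_i).\tag{9}$$
By quasi-periodicity we may regard polar divisors as lying in $J$.

For $\mathbf r=(r_1,\dots,r_n)\in R^n$ write
$$y_j=\sigma_{r_j}u_j,\qquad D_{\mathbf r}=\Theta-\sum_jy_j.$$
Since the $\delta_{rr'}$ are nonconstant, the $D_{\mathbf r}$ are distinct for general $u$. The same holds for $(n+1)$-tuples $(r_0,\dots,r_n)$.

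### Step 1. For general $u$, the poles of $\psi(\cdot|u)$ are simple and lie on the $D_{\mathbf r}$.

Fix very general $u_0,\dots,u_n$. Let $D$ be an irreducible polar divisor of some $\psi_{ir}$. Call $D$ *isolated* if, for each $i$, at most one $\psi_{ir}$ has a pole along $D$.

Suppose $D$ is isolated. For each $i$ let $r_i$ be that index, or any index in $R$ if there is none, and put $y_i=\sigma_{r_i}u_i$. Let $\psi_{kr_k}$ have a pole along $D$, and take $v=(y_i)_{i\ne k}$ in (9). This kills the terms $(i,r_i)$ with $i\ne k$. Hence $\theta(\eta+\sum_0^ny_i)\psi_{kr_k}(\eta)$ has no pole along $D$. So $D=\Theta-\sum_0^ny_i$, and the pole is simple. Applied with $k=0$, this proves the claim, provided every $D$ is isolated.

We first show that every $D$ is a translate of $\Theta$. Among the translates of $D$ that are poles of some $\psi_{ir}$, choose one, $D^*$, of greatest height. If $D^*$ is a pole of $\psi_{ir}$, then $D^*+\sigma_ru_i-\sigma_{r'}u_i$ is a pole of $\psi_{ir'}$. So $r$ must be the unique index in $R$ that minimizes $\lambda(\sigma_ru_i)$. Thus $D^*$ is isolated, and $D$ is a translate of $\Theta$.

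Now consider the analytic set
$$K=\{(c,u)\in J\times U^n:\ (\Theta+c)\times\{u\}\text{ lies in the polar set of }\psi\}.$$
Its general fibre $K_u$ is finite. If $D$ is not isolated, then $\delta_{rr'}(u_i)\in K_{\hat u_i}-K_{\hat u_i}$ for some $i$ and some $r\ne r'$. By the proper mapping theorem, this condition defines an analytic subset of $U^{n+1}$. The subset is proper because $\delta_{rr'}$ is nonconstant. Our very general point avoids it, so every $D$ is isolated.

### Step 2. All residues are given by one function of $p$.

Let $\rho_{\mathbf r}$ be the restriction of $\theta(e)\,\psi(e-\sum y_j|u)$ to $e=e(p)$. We claim that
$$\rho_{\mathbf r}=\Phi(p)\,\Delta(y)\prod_{j=1}^n\frac{a_{r_j}(u_j)}{b_p(y_j)},\tag{10}$$
where $\Phi$ is a symmetric meromorphic function on $\tilde X^{g-1}$, independent of $\mathbf r$ and $u$.

Define $\Phi_{\mathbf r}(p|u)$ by (10). It is symmetric in the $p_k$, and also in the pairs $(r_j,u_j)$. Choose one more pair $(r_0,u_0)$, and let $\Phi_i$ be the function obtained by omitting the $i$-th of the $n+1$ pairs. Multiply (9) by $\theta(e)$, where $e=\eta+\sum_0^ny_i$, and restrict to $e=e(p)$. By Step 1 only the terms $(i,r_i)$ survive. Removing a common factor gives
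$$\sum_{i=0}^nc_i\Phi_i=0,\qquad c_i=\operatorname{Res}_{y=y_i}\frac{s_v(y)\,b_p(y)\,dy}{\prod_{j=0}^nE(y,y_j)}.$$
By part (i) of the Lemma this is a differential on $X$, so $\sum c_i=0$.

Take $v=(x,y_2,\dots,y_n)$ with $x$ general. Then $c_2=\dots=c_n=0$ and $c_0=-c_1\ne0$. Hence $\Phi_0=\Phi_1$. So $\Phi_{\mathbf r}(p|u)$ does not depend on $(r_1,u_1)$, and by symmetry it depends on none of the pairs. This proves (10).

Under $p_1\mapsto\gamma p_1$, the function $\rho_{\mathbf r}$ is multiplied by $\chi(\ell)\exp(-2\pi i\,m\cdot\sum y_j)$. By (10), $\Phi$ therefore has the multipliers of $H_\chi$ in each variable.

### Step 3. $\Phi$ satisfies Baxter's equation.

We use the local reciprocity law for residues. Suppose a meromorphic top form has simple poles on smooth hypersurfaces, any two of which meet exactly in one submanifold $Y$ of codimension 2. Then its iterated residues along $Y$ sum to zero. To see this, slice transversally to $Y$ and apply Stokes' theorem to a small 3-sphere with tubes around the polar curves removed. The hypersurfaces may be tangent to each other.

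Fix $r_2,\dots,r_n$ and general $u$. Apply the law to $\psi(\nu|u)\,d\nu_1\wedge\dots\wedge d\nu_g$ at a general point of
$$Y=\{\nu=\kappa+p_2+\dots+p_{g-1}-y_2-\dots-y_n\}.$$
Each $D_{(r,r_2,\dots,r_n)}$, $r\in R$, contains $Y$ and is smooth at this point. It has local coordinates $p_1,\dots,p_{g-1}$, in which $Y$ is given by $p_1=\sigma_ru_1$.

No other $D_{\mathbf r'}$ contains $Y$ for general $u$. Indeed, the points $\kappa+\sigma_{r_1'}u_1+p_2+\dots+p_{g-1}$ are Zariski dense in $\Theta$ as $u_1,p_2,\dots,p_{g-1}$ vary. Containment would force the nonzero vector $\sum_{j\ge2}(y'_j-y_j)$ to preserve $\Theta$.

Put $y_1=\sigma_ru_1$. By (10) and part (ii) of the Lemma, the Poincaré residue on $D_{(r,r_2,\dots,r_n)}$ is
$$\frac{a_r(u_1)\,\Phi(p)}{E(y_1,p_1)}\cdot\frac{\beta(p_1)}{\beta(y_1)}\prod_{k\ge2}\frac{E(p_1,p_k)}{E(y_1,p_k)}\prod_{j\ge2}\frac{E(y_1,y_j)}{E(y_j,p_1)}\;dp_1\wedge\dots\wedge dp_{g-1},$$
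up to a nonzero factor independent of $r$ and $p_1$. The residue of the coefficient at $p_1=y_1$ is $(-1)^na_r(u_1)\Phi(y_1,p_2,\dots,p_{g-1})$. Reciprocity gives
$$\sum_{r\in R}a_r(x)\,\Phi(\sigma_rx,p_2,\dots,p_{g-1})=0.\tag{11}$$

### Step 4. $\Phi$ is holomorphic.

View $\Phi$ as a meromorphic section of a line bundle on $X^{(g-1)}$, and hence on the smooth locus of $\Theta$. Suppose it has a pole along an irreducible divisor $W\subset\Theta$.

Take very general $u$ and a height for the translates of $W$. Replace $W$ by a highest translate along which $\Phi$ has a pole. Choose each $r_j\in R$ to minimize $\lambda(\sigma_ru_j)$, and put $Z=W-\sum y_j\subset D_{\mathbf r}$.

Suppose $Z\subset D_{\mathbf r'}$ with $\mathbf r'\ne\mathbf r$. The divisor $W'=W+\sum_j(y'_j-y_j)$ of $\Theta$ is higher than $W$, so it is not a pole of $\Phi$.

Nor is $W'$ the zero divisor of some $b_p(y'_j)$. That would give
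$$W=W_0+y_j-\sum_{i\ne j}(y'_i-y_i),\qquad W_0=\{\kappa+p_2+\dots+p_{g-1}\}.$$
Here $W_0$ has trivial stabilizer, because $W_0+X=\Theta$. So the right side moves with $u_j$, while $W$ belongs to a finite set independent of $u$. The equality fails for very general $u$.

By (10), each such $\rho_{\mathbf r'}$ is therefore holomorphic at a general point of $Z$. All the divisors through this point are smooth there, since $\dim Z=g-2$. Extend each $\rho_{\mathbf r'}$ to a local holomorphic function $\tilde\rho_{\mathbf r'}$ of $\nu$. Then
$$\psi-\sum_{\mathbf r'\ne\mathbf r,\ Z\subset D_{\mathbf r'}}\frac{\tilde\rho_{\mathbf r'}}{\theta(\nu+\sum y'_j)}$$
has locally at most a simple pole along $D_{\mathbf r}$, and no other pole. Its residue $\rho_{\mathbf r}$ is thus holomorphic at this point. By (10) so is $\Phi$, a contradiction.

By §5.1, one possibility remains: $X$ is hyperelliptic, $g\geq3$, and $\Phi$ has poles exactly along the divisors $p_k=\iota p_l$. Then the $r$-th term of (11) has a pole along $p_2=\iota\sigma_rx$, and no other term does. This is impossible. So $\Phi$ has no polar divisor and is holomorphic.

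### Step 5. The map $F\mapsto\Phi$ is injective.

Let $V=\{Q\in H_\chi:LQ=tQ\}$. By Steps 2 and 4, $\Phi$ is a symmetric tensor in $H_\chi^{\otimes(g-1)}$. By (11) and symmetry, $\Phi\in\operatorname{Sym}^{g-1}V$. It depends linearly on $F$.

If $\Phi=0$, then $\psi(\cdot|u)$ is entire for general $u$. So $\theta\psi$ is a holomorphic section of a flat line bundle on $J$, and it vanishes on $\Theta$. Such a section is zero. Hence $F=0$.

### Step 6. The map is surjective.

Let $0\ne Q\in V$, and lift its $n$ zeros on $X$ to $w_1,\dots,w_n$. Then $d\log(Q/q_n)$ is a holomorphic differential on $X$. Up to a scalar,
$$Q=\exp(\xi\cdot x)\,q_n,\qquad \chi(\ell)=\exp\big(\xi\cdot\ell+2\pi i\,m\cdot\textstyle\sum w_k\big).$$
By (3), $C_w$ multiplies the character of a quasi-periodic function by $\exp(2\pi i\,m\cdot w)$. So $\Psi_Q\in\mathcal F_n^\chi$, and it has eigenvalue $t$ by Theorem 2.

We compute its image using $\mathbf r=(1,\dots,1)$. For any number of variables, put $y_j=\sigma_1u_j$ and $e=\mu+\sum(y_j-u_j)$. Let $F_k\in\mathcal F_{n-k}$ be the partial products, so that
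$$F_n=\exp(\xi\cdot\mu)/\theta(\mu),\qquad F_{k-1}=C_{w_k}^{L^{(k)}}F_k,\qquad F_0=\Psi_Q.$$
The coefficient of $\phi\circ\sigma_1$ in $L^{(k)}\phi$ is $\alpha_k(x)=a_1(x)q_k(\sigma_1x)/q_k(x)$. We claim that
$$\theta(e)F_k\big|_{e=e(p)}=\exp(\xi\cdot e)\prod_{l>k}\big(-b_p(w_l)\big)\cdot\frac{\Delta(y)}{\Delta(u)}\prod_j\frac{\alpha_k(u_j)}{b_p(y_j)}.\tag{12}$$

This is clear for $k=n$. Assume it for $k$, and compute $F_{k-1}$ by (3). By (8), every theta denominator has the form $\theta(\mu+\sum_j(\sigma_{r_j}u_j-u_j))$ with $0\le r_j\le d$. These have distinct divisors, so only the $\sigma_1$-terms of (3) contribute. They give the right side of (12), now in $n-k+1$ variables, multiplied by
$$\sum_i\operatorname{Res}_{y=y_i}\left(S_\mu(y,w_k)\,b_p(y)\prod_j\frac{E(y,u_j)}{E(y,y_j)}\,dy\right)=-b_p(w_k)\prod_j\frac{E(w_k,u_j)}{E(w_k,y_j)}.$$
The equality is the residue theorem. It applies because $b_p$ has type $-e$ and the remaining factor has type $e$. The last product changes $\alpha_k$ into $\alpha_{k-1}$, which proves (12) for $k-1$.

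At $k=0$, comparison with (10) gives
$$\Phi(p)=\exp(\xi\cdot e(p))\prod_{l=1}^n\big(-b_p(w_l)\big)=c\prod_{k=1}^{g-1}Q(p_k),\qquad c\ne0.$$
The powers $Q^{\otimes(g-1)}$, $Q\in V$, span $\operatorname{Sym}^{g-1}V$. This completes the proof of Theorem 3. ∎

## 6. The Enriquez–Felder operators with complex step

### Comparison with [EF2]

Put $\sigma_\pm=q^{\pm\partial}$, where $q=\exp\hbar$ and $\partial=d/df$. With $u_0=z$, the operator of [EF2, §9] has the form
$$T_z^{(\Pi)}F=\sum_\pm\sum_{i=0}^n\pi_\pm(u_i)\,G_{2\lambda}(z,\sigma_\pm u_i)\prod_{j\ne i}\frac{E(\sigma_\pm u_i,u_j)}{E(u_i,u_j)}\;F(\mu+\sigma_\pm u_i-u_i|\hat u_i).$$
Here $\mu$ is their parameter $2\lambda$, rescaled and translated, and the $\pi_\pm$ are functions of one variable involving $\Pi$. Three points enter this rewriting.

- Their $q_{\mathfrak m}(x,u)$ is the exponential of the integral, from $x$ to $\sigma_+x$, of the Green function of [EF1]. So it equals $E(\sigma_+x,u)/E(x,u)$ times a function of $x$.
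- The coefficients for $i=0$ are fixed by the cancellation of poles at $z=u_j$, noted in their proof of Theorem 10.1.
- We read the shift of $\lambda_a$ as $\frac12\int_x^{\sigma_\pm x}\omega_a$. Their printed shift omits the operator $\sinh(\hbar\partial)/\hbar\partial$, which occurs in their definition of $k_a(z)$ in §3. The omission has no effect in genus 1.

By [EF1, §1], $G_{2\lambda}(z,y)=c(z)c'(y)S_\mu(y,z)$, with $c,c'$ independent of $\mu$. Absorbing the one-variable factors into coefficients $a_\pm$ gives
$$T_z^{(\Pi)}=c(z)\,T_z^L,\qquad L\phi=a_+\cdot(\phi\circ\sigma_+)+a_-\cdot(\phi\circ\sigma_-).\tag{13}$$
The cancellation in §3 is termwise, so it persists when the $a_\pm$ and $\sigma_\pm$ are formal series. Theorem 1(a) therefore contains their commutativity statement. Their operators $\hat f[\rho]$ are combinations of Taylor coefficients of $C_w$ in $w$, so Theorem 1(b) contains their normalization statement. The proofs in §§3–5 do not depend on this comparison.

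### Complex $\hbar$

Let $f$ be a primitive of the differential on $\tilde X$. For $\hbar\in\mathbb C$, take any local branches $\sigma_\pm$ of $f(\sigma_\pm x)=f(x)\pm\hbar$, and any nonzero meromorphic $a_\pm$.

**Corollary.** Theorems 1 and 2 apply to the operator $L$ of (13) for every complex $\hbar$. If $g\ge2$, Theorem 3 applies for all $\hbar$ outside a countable set that depends only on $(X,df)$.

*Proof.* Only (N) needs checking. For each proper algebraic subgroup $B\subset J$, the set $\{(x,y)\in\tilde X^2:y-x\in B\}$ is a proper analytic subset, because $X$ generates $J$. Together these sets contain only countably many irreducible curves. If (N) fails, then $f(y)-f(x)$ is identically $\pm\hbar$ or $\pm2\hbar$ on one of those curves. This leaves countably many values of $\hbar$. ∎

### Global operators from correspondences

Enriquez and Felder suggested interpreting $q^\partial$ as a correspondence. In fact any correspondence gives a global commuting family.

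Let $\pi_1,\pi_2:\Gamma\to X$ be finite maps of compact curves, and put $\mathcal A=\mathcal A_\chi$. Let $a$ be a rational section of $\pi_1^*\mathcal A\otimes\pi_2^*\mathcal A^{-1}$. Then $L=\operatorname{tr}_{\pi_1}\circ\,a\circ\pi_2^*$ acts on rational sections of $\mathcal A$.

Let $\mathcal N$ be the line bundle on $J$ with multipliers $\chi(\ell)/j_\ell$. Let $\psi$ be an antisymmetric rational section of $\mathcal N\boxtimes\mathcal A^{\boxtimes n}$ on $J\times X^n$. In the variables (6), formula (2) becomes
$$(T_z\psi)(\nu|u)=\sum_{i=0}^n(-1)^iL_{y\to u_i}\left[\frac{\theta(\nu+\sum_1^nu_j+y-z)}{\theta(\nu+\sum_1^nu_j)}\prod_{j=1}^n\frac{E(y,u_j)}{E(z,u_j)}\;\psi(\nu+y-z|\hat u_i)\right].$$
By the multiplier rules of §2, the bracket is a section of $\mathcal N$ in $\nu$, and of $\mathcal A$ in $y$ and in each variable of $\hat u_i$, with a further twist by $\mathcal A^{-1}$ in $z$. So $T_z\psi$ is a section of the same bundle as $\psi$, and it depends rationally on $z\in X$.

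On a small general disc, $L$ has the form (1). By Theorem 1 and analytic continuation, these global operators commute.
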